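\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title[Crystal Frameworks and Jammed Spheres]{Crystal Frameworks and Two Conjectures on Jammed Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two conjectures of Torquato and Stillinger on strictly jammed packings of equal spheres are shown to be false in three dimensions. The first proposes that the least possible density is that of the tunnelled crystals, $\sqrt2\,\pi/9=0.4936\ldots$. The matricial symbol function of the kagome net shows that this framework has few enough flexes to be braced by a vanishing proportion of additional spheres. In this way periodic packings are obtained which are strictly jammed for every period lattice and whose densities tend to $\pi/\sqrt{72}=0.3702\ldots$. The construction applies in all dimensions. The second conjecture asserts that every saturated strictly jammed packing is hyperuniform. A strictly jammed crystal is exhibited whose cavities may be filled, independently, by either one sphere or three. Every filling is saturated and jammed, with no rattlers, and a random filling has number variance proportional to volume.
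\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Packings of hard frictionless spheres are basic models for granular matter, colloids and glasses, and those which can bear a load are said to be jammed. The strongest of the notions of jamming introduced by Torquato and Stillinger \cite{ts01} is \emph{strict jamming}. For a periodic packing this means that no small rearrangement of the spheres is possible, even if the period cell may change its shape, so long as its volume does not increase. See \cite{dtsc}, \cite{css} and the survey \cite{ts10}. We are concerned with two questions about strictly jammed packings of equal spheres, one on the density and one on its fluctuations.

Imagine removing spheres from the face-centred cubic packing, whose density is $\pi/\sqrt{18}$. A few scattered vacancies do no harm, and one may ask how many can be tolerated. More generally, how low can the density of a strictly jammed packing be? Torquato and Stillinger \cite{ts07} found that a third of the spheres can be removed, along disjoint chains. They proposed that the resulting \emph{tunnelled crystals}, of density $\sqrt2\,\pi/9=0.4936\ldots$, attain the minimum, which they called the jamming threshold. As far as we know no lower value has been obtained since. Arbitrarily low densities are possible if one asks only that each sphere be held by its neighbours, as was shown by B\"or\"oczky \cite{bor} (see also Kahle \cite{kah}), or if unequal radii are allowed, as in the construction of Dennis and Corwin \cite{dc}. Neither construction gives a strictly jammed packing of equal spheres.

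The second question concerns the number of centres in a large ball. A packing is \emph{hyperuniform} if the variance of this number grows more slowly than the volume of the ball. Random vacancies destroy hyperuniformity, but they leave room for further spheres. Torquato and Stillinger \cite{ts03} conjectured that every strictly jammed infinite packing of equal spheres which is \emph{saturated}, in the sense that no sphere can be added, is hyperuniform. This conjecture has guided a good deal of numerical work. See for example \cite{dst}, \cite{ib}, \cite{azht} and the review \cite{tor}. The departures from hyperuniformity that are seen in simulations have not been decisive, since the simulated packings contain rattlers and are only approximately jammed.

We answer both questions in the negative. For the first, we count flexes using an idea of Owen and Power \cite{op}. They represent the infinite rigidity matrix of a crystal framework by a finite matrix-valued function $\Phi(z)$ on a torus, the \emph{matricial symbol function}, and read off the flexes from the points at which $\Phi(z)$ loses rank. One of their examples is the kagome net of corner-joined tetrahedra, for which $\det\Phi$ is a product of six linear factors. This net is the contact framework of a sphere packing that uses half of the face-centred cubic sites. The packing is not jammed. However, the factorisation implies that a period cell containing of the order of $m^3$ spheres has only of the order of $m^2$ independent flexes. One can therefore hope to remove them all at a negligible cost in density.

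In Theorem \ref{t:density} we carry this out, in every dimension. In $\bR^3$ we obtain packings which are strictly jammed for every period lattice and which have density
\[
\frac{\pi}{\sqrt{18}}\Big(1-\frac12\Big(1-\frac1m\Big)^3\Big),\qquad m=1,2,\dots .
\]
This is less than the density of the tunnelled crystals when $m\ge8$, and it tends to $\pi/\sqrt{72}=0.3702\ldots$. In the plane the construction gives a version of the reinforced kagome packing of Donev, Torquato, Stillinger and Connelly \cite{dtsc}, which is its closest antecedent. In higher dimensions there is a further difficulty. A bracing sphere meets the net only in a plane, and so the braces must also be made to jam one another.

In Theorems \ref{t:jam} and \ref{t:var} we disprove the hyperuniformity conjecture. Here too the work lies in showing that a suitable crystal with vacancies is strictly jammed for all periods. Its cavities can be saturated in two ways, by three spheres or by one, and the choices may be made independently.

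We do not determine the jamming threshold, and we do not know whether it is positive. Also, our counterexample to hyperuniformity has a crystalline backbone. It refutes the conjecture as stated, but it says nothing about the particular disordered packings that are produced by compression algorithms.

The paper is arranged in three further sections. Section 2 gives the definitions and the linear tests for jamming that we need. Section 3 computes the symbol function of the kagome net in $\bR^d$ and constructs the packings of low density. Section 4 constructs the saturated packings and estimates their number variance. All the proofs are elementary and are given in full.

\section{Jammed Packings and Strut Flexes}

The material of this section is standard in substance. It goes back to the theory of tensegrities \cite{rw} and is developed for periodic packings in \cite{dtsc} and \cite{css}. We include the short proofs in order to fix the forms that we use.

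\subsection{Strict jamming}
We identify a packing with its set of centres.

\begin{definition}
A \emph{packing} of spheres of diameter $D$ is a set $X\subset\bR^d$ with $|x-y|\ge D$ for all distinct $x,y\in X$. A \emph{contact} is a pair $xy$ with $|x-y|=D$. The packing is \emph{saturated} if it is not properly contained in another packing of spheres of diameter $D$. A \emph{period lattice} for $X$ is a lattice $\Gamma$ of rank $d$ with $X+\Gamma=X$.
\end{definition}

The translations that preserve $X$ form a discrete group, and so any two period lattices have a common sublattice of finite index.

\begin{definition}
Let $\Gamma$ be a period lattice for $X$. Consider the maps $x\mapsto Ax+v(x)$ on $X$, with $A$ linear and $v$ a $\Gamma$-periodic function, under which distinct centres remain at distance at least $D$.

(i) $X$ is \emph{strictly jammed for $\Gamma$} if every such map with $\det A\le1$, and with $(A,v)$ sufficiently close to $(I,0)$, is the restriction of an isometry.

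(ii) $X$ is \emph{consistently strictly jammed} if it is strictly jammed for every period lattice.
\end{definition}

Note that (i) requires every sphere to be immobile, so that rattlers are excluded. The terminology in (ii) is that of Connelly, Shen and Smith \cite{css}.

\subsection{Strut flexes and bar flexes}
The \emph{extension} of a contact $xy$ under a velocity field $u:X\to\bR^d$ is
\[
\ep_u(xy)=\langle x-y,\,u(x)-u(y)\rangle .
\]
We call $u$ a \emph{strut flex} if $\ep_u\ge0$ on all contacts and a \emph{bar flex} if $\ep_u=0$ on all contacts. The bar flexes are the infinitesimal flexes of the bar-joint framework formed by the contacts. A flex is \emph{trivial} if $u(x)=Wx+t$ with $W$ skew-symmetric. We say that $u$ is \emph{$\Gamma$-periodic with strain $E$} if $E$ is a linear map and $u(x)-Ex$ is $\Gamma$-periodic.

\begin{definition}
A packing with period lattice $\Gamma$ has \emph{property $J(\Gamma)$} if every strut flex which is $\Gamma$-periodic with a strain $E$ satisfying $\tr E\le0$ is trivial.
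\end{definition}

\begin{lem}\label{l:linear}
A packing with property $J(\Gamma)$ is strictly jammed for $\Gamma$.
\end{lem}

\begin{proof}
Otherwise there are admissible maps $A_nx+v_n(x)$, none of them isometric, with $\det A_n\le1$ and $(A_n,v_n)\to(I,0)$. Composing with small isometries, we may suppose that $A_n$ is symmetric and that $v_n(x_0)=0$ for a fixed centre $x_0$. Let $\delta_n=\|A_n-I\|+\max|v_n|$, which is positive. The pairs $(A_n-I,v_n)/\delta_n$ are unit vectors in a finite-dimensional space, and so a subsequence converges to some $(E,v)\ne(0,0)$.

The distance and determinant inequalities show in the limit that $Ex+v(x)$ is a strut flex with $\tr E\le0$. It therefore has the form $Wx+t$ with $W$ skew-symmetric. As $v$ is bounded we have $E=W$, and as $E$ is symmetric we have $E=0$. Thus $v$ is constant, and $v(x_0)=0$ gives a contradiction.
\end{proof}

\subsection{Stresses and averaging}
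An \emph{equilibrium stress} is a function $\sigma$ on the contacts with $\sum_y\sigma(xy)(x-y)=0$ for each $x\in X$. If $\sigma$ is $\Gamma$-periodic then its \emph{stress tensor} is $\sum\sigma(xy)(x-y)(x-y)^{t}$, where the sum is over the contacts modulo $\Gamma$.

\begin{lem}\label{l:stress}
Let $\sigma\ge0$ be a $\Gamma$-periodic equilibrium stress with stress tensor $cI$, where $c>0$. Let $u$ be a strut flex which is $\Gamma$-periodic with strain $E$, where $\tr E\le0$. Then $\ep_u=0$ on the support of $\sigma$.
\end{lem}

\begin{proof}
Write $u(x)=Ex+v(x)$. Summing over the contacts modulo $\Gamma$,
\[
\sum\sigma(xy)\,\ep_u(xy)=c\tr E+\sum_{x\in X/\Gamma}\Big\langle v(x),\sum_y\sigma(xy)(x-y)\Big\rangle=c\tr E\le0 .
\]
Every term on the left is nonnegative.
\end{proof}

The next lemma passes from one period lattice to all of them, and also to random flexes. For periodic flexes the principle is that of \cite{css}. Suppose that $u$ is a random velocity field on a packing with period lattice $\Gamma_0$. We say that $u$ is \emph{homogeneous} if the increments $u(x)-u(y)$ are integrable and their expectations are unchanged when $x$ and $y$ are translated by the same element of $\Gamma_0$. This holds in particular if the increments are integrable and $\Gamma_0$-stationary. Fix a centre $x_0$ and put
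\[
\bar u(x)=\bE\big(u(x)-u(x_0)\big).
\]
Then $\bar u(x+\gamma)-\bar u(x)$ is independent of $x$ and additive in $\gamma\in\Gamma_0$. Thus $\bar u$ is $\Gamma_0$-periodic with some strain, which we call the \emph{mean strain} of $u$.

\begin{lem}\label{l:average}
Suppose that $X$ has property $J(\Gamma_0)$ and that every bar flex of $X$ is trivial. Then

(i) a homogeneous random strut flex whose mean strain has nonpositive trace is almost surely trivial,

(ii) $X$ has property $J(\Gamma)$ for every period lattice $\Gamma$.
\end{lem}

\begin{proof}
(i) The field $\bar u$ is a strut flex and so is trivial, by $J(\Gamma_0)$. Each $\ep_u(xy)$ is thus a nonnegative random variable with mean zero. There are countably many contacts, so $u$ is almost surely a bar flex.

(ii) We may replace $\Gamma$ by $\Gamma\cap\Gamma_0$. If $u$ is $\Gamma$-periodic with strain $E$, let $\gamma$ be chosen uniformly from a set of representatives for $\Gamma_0/\Gamma$. Then $u(\cdot+\gamma)$ is homogeneous with mean strain $E$, and (i) applies.
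\end{proof}

\section{The Kagome Net and Packings of Low Density}

\subsection{The kagome net in $\bR^d$}
Let $d\ge2$, let $e_0,\dots,e_d$ be the standard basis of $\bR^{d+1}$ and write $a_{ij}=e_i-e_j$. These vectors span the hyperplane $H$ of vectors with coordinate sum zero, and they generate the root lattice $A_d$. We work in the $d$-dimensional affine space $e_0+H$, with velocities in $H$. The set
\[
L=e_0+A_d=\{x\in\bZ^{d+1}:x_0+\dots+x_d=1\}
\]
is a packing of spheres of diameter $\sqrt2$ whose contact vectors are the $a_{ij}$. For $d=2$ it is the triangular packing and for $d=3$ it is the face-centred cubic packing.

A point of $L$ has an odd number of odd coordinates, and the $2^d$ possible parity patterns are the cosets of $2A_d$ in $L$.

\begin{definition}
The \emph{kagome net} $K$ is the set of points of $L$ with exactly one odd coordinate. A point of $K$ has \emph{type $i$} if its odd coordinate is $x_i$.
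\end{definition}

For $d=3$ this is the net of corner-joined tetrahedra in \cite{op}, also known as the pyrochlore lattice. For general $d$ see \cite{zt}. It contains the proportion $(d+1)2^{-d}$ of the points of $L$. Since $A_d$ has covolume $\sqrt{d+1}$, the density of $K$ is
\[
\kappa_d=\sqrt{d+1}\;2^{-3d/2}\,V_d,
\]
where $V_d$ is the volume of the unit ball. In particular $\kappa_2=\sqrt3\,\pi/8$ and $\kappa_3=\pi/\sqrt{72}$.

By a \emph{line} we mean a set $x+\bZ a_{ij}$ with $x\in L$. A point $x$ of type $i$ has $2d$ contacts in $K$, with the points $x\pm a_{ij}$ for $j\ne i$, and the $d$ lines $x+\bZ a_{ij}$ lie entirely in $K$. A line of $K$ with direction $a_{ij}$ is specified by the coordinates $x_l$, $l\ne i,j$, and these may be any even integers.

\subsection{The matricial symbol function}
Following \cite{op}, we restrict the bar flex equations to complex velocity fields which are periodic up to a phase. For the period lattice $2A_d$ these have the form
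\[
u(e_i+2n)=z^nb_i,\qquad n\in A_d,\quad 0\le i\le d .
\]
Here the $b_i$ lie in the complexification of $H$, and $z=(z_0,\dots,z_d)\in\bT^{d+1}$ is taken modulo scalar multiples. The result is a finite linear system for $(b_0,\dots,b_d)$, and its matrix is the symbol function $\Phi(z)$. For $d=2,3$ the determinant below is recorded in \cite[Section 5]{op}. See also \cite{weg}.

\begin{prop}\label{p:symbol}
In suitable fixed coordinates the symbol function of $K$ is
\[
\Phi(z)=\bigoplus_{i<j}\begin{bmatrix}1&1\\1&z_iz_j^{-1}\end{bmatrix},
\qquad\text{so that}\qquad
\det\Phi(z)=\prod_{i<j}(z_iz_j^{-1}-1).
\]
The space of $2mA_d$-periodic bar flexes of $K$, with zero strain, has dimension $\binom{d+1}{2}m^{d-1}$.
\end{prop}

\begin{proof}
Modulo $2A_d$ the contacts are $[e_i,e_j]$ and $[e_i,e_j+2a_{ij}]$ for $i<j$. They give the equations
\[
\langle b_i-b_j,a_{ij}\rangle=0,\qquad \langle b_i-z_iz_j^{-1}b_j,a_{ij}\rangle=0 .
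\]
For fixed $i$ the vectors $a_{ij}$, $j\ne i$, form a basis of $H$. So the numbers $\beta_{ij}=\langle b_i,a_{ij}\rangle$, for $i\ne j$, are coordinates, and the equations become $\beta_{ij}+\beta_{ji}=0$ and $\beta_{ij}+z_iz_j^{-1}\beta_{ji}=0$.

The required dimension is the sum of $\dim\ker\Phi(z)$ over the $m^d$ characters of $A_d/mA_d$. The block for $i<j$ has a one-dimensional kernel when $z_i=z_j$ and is invertible otherwise. As $a_{ij}$ is a primitive vector, the first case occurs for $m^{d-1}$ characters.
\end{proof}

The block form of $\Phi$ has a simple meaning, which is familiar in the physics literature \cite{lub}. A field $u$ is a bar flex of $K$ exactly when $\langle u,a_{ij}\rangle$ is constant along each line of $K$ with direction $a_{ij}$, and these \emph{line constants} may be prescribed freely. A cell of $2mA_d$ contains $(d+1)m^d$ spheres, and so there are few flexes in comparison with the number of spheres. What is needed is a sparse set of braces that ties all the line constants together.

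\subsection{Bracing the net}
Let $x\in L$ have exactly three odd coordinates, $x_i,x_j,x_k$. Then the six points
\[
x\pm a_{ij},\qquad x\pm a_{jk},\qquad x\pm a_{ki}
\]
lie in $K$ and form a regular hexagon with centre $x$. We call its sides, which are contacts of $K$, the \emph{rim} of $x$, and we call the six contacts with $x$ the \emph{spokes} of $x$.

\begin{lem}\label{l:wheel}
For any velocity field, the sum of the extensions of the spokes of $x$ equals the sum of the extensions of its rim.
\end{lem}

\begin{proof}
Let the vertices be $x+p_n$, $n\in\bZ/6\bZ$, in cyclic order, with velocities $u_n$. Since $\sum p_n=0$, the first sum is $\sum\langle p_n,u_n\rangle$. The second is $\sum\langle 2p_n-p_{n-1}-p_{n+1},u_n\rangle$, and $p_{n-1}+p_{n+1}=p_n$.
\end{proof}

\begin{definition}
For $m\ge1$ let $R_m$ be the set of points of $L$ which have exactly three odd coordinates, at least one of which is congruent to $1$ modulo $2m$. The \emph{braced kagome packing} is $P_m=K\cup R_m$.
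\end{definition}

This packing has period lattice $2mA_d$. We say that a contact of $P_m$ is a \emph{principal} contact if it is a spoke of a point of $R_m$ or if it lies on a line that is entirely contained in $P_m$. All contacts of $K$ are principal.

\begin{prop}\label{p:braced}
Let $u$ be a bounded velocity field on $P_m$ with $\ep_u=0$ on every principal contact. Then $u$ is constant.
\end{prop}

\begin{proof}
We first show that the line constants of $K$ depend only on the direction of the line. Choose distinct indices $i,j,k$ and fix even values for all the other coordinates. Within the plane so determined, and for even $s$, let

\begin{center}
\begin{tabular}{l}
$f_i(s)$ be the value of $\langle u,a_{jk}\rangle$ on the line of $K$ with $i$th coordinate $s$,\\
$f_j(s)$ be the value of $\langle u,a_{ki}\rangle$ on the line of $K$ with $j$th coordinate $s$.
\end{tabular}
\end{center}

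\noindent Let $x$ be a point of $R_m$ in this plane. The points $x\pm a_{ij}$ have type $k$, so each lies on one line of each of these two families. Since $a_{ij}=-a_{jk}-a_{ki}$, the two spokes with direction $a_{ij}$ give
\begin{equation}\label{e:spokes}
-\langle u(x),a_{ij}\rangle=f_i(x_i+1)+f_j(x_j-1)=f_i(x_i-1)+f_j(x_j+1).
\end{equation}
We may take $x_i=1$ and let $x_j$ be any odd integer, for then $x_k$ is odd and $x\in R_m$. Thus
\[
f_j(x_j+1)-f_j(x_j-1)=f_i(2)-f_i(0)\qquad\text{for all odd }x_j .
\]
As $f_j$ is bounded it is constant. The indices and the fixed values were arbitrary. So the line constants for the direction $a_{ki}$ are unchanged when any one of the coordinates specifying the line is altered, and they all have the same value, $c_{ki}$ say. Note that $c_{ik}=-c_{ki}$.

For any $i,j,k$ there is a point $x\in R_m$ whose odd coordinates are $x_i,x_j,x_k$, and \eqref{e:spokes} now reads $-\langle u(x),a_{ij}\rangle=c_{jk}+c_{ki}$. Adding the three cyclic versions of this equation gives $c_{ij}+c_{jk}+c_{ki}=0$. Hence there is a vector $t\in H$ with $c_{ij}=\langle t,a_{ij}\rangle$ for all $i\neq j$. The directions of the lines of $K$ through any one of its points span $H$, so $u=t$ on $K$. Subtracting $t$, we may assume that $u=0$ on $K$.

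It remains to treat the braces. Write $u_0,\dots,u_d$ for the coordinates of $u$. The spokes show that
\begin{equation}\label{e:normal}
u_i(x)=u_j(x)=u_k(x)\quad\text{if $x\in R_m$ has odd coordinates $x_i,x_j,x_k$.}
\end{equation}
Take such a point $x$, with $x_i\equiv1$ modulo $2m$, and take any index $l\notin\{i,j,k\}$. The points $y=x+a_{lj}$ and $y'=x+a_{lk}$ have their odd coordinates in the positions $i,k,l$ and $i,j,l$ respectively, and $x,y,y'$ are mutually in contact. Along each of the three lines joining them the $i$th coordinate is fixed, and each step exchanges the parities of one odd and one even coordinate. So these lines lie in $R_m$ and the three contacts are principal. Using these contacts and \eqref{e:normal} alternately, we find
\begin{align*}
(u_l-u_j)(x)&=(u_l-u_j)(y)=(u_k-u_j)(y)=(u_k-u_j)(y')\\
&=(u_k-u_l)(y')=(u_k-u_l)(x)=(u_j-u_l)(x).
\end{align*}
Therefore $u_l(x)=u_j(x)$. Thus all the coordinates of $u(x)$ are equal, and since their sum is zero, $u(x)=0$.
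\end{proof}

In the language of \cite{op}, the bracing reduces the rigid unit modes from a union of $\binom{d+1}2$ hypersurfaces to the translations alone.

\subsection{The jamming threshold}
We can now prove the first main result.

\begin{thm}\label{t:density}
For all $d\ge2$ and $m\ge1$ the packing $P_m$ is consistently strictly jammed. Its density tends to $\kappa_d=\sqrt{d+1}\,2^{-3d/2}V_d$ as $m\to\infty$. For $d=3$ its density is
\[
\frac{\pi}{\sqrt{18}}\Big(1-\frac12\Big(1-\frac1m\Big)^3\Big).
\]
\end{thm}

\begin{proof}
Let $\Gamma$ be any period lattice, and let $u$ be a strut flex which is $\Gamma$-periodic with strain $E:H\to H$, where $\tr E\le0$. Consider a line contained in $P_m$, with direction $a$, and choose $n\ge1$ with $na\in\Gamma$. The extensions of any $n$ consecutive contacts on this line are nonnegative and have sum $n\langle a,Ea\rangle$.

Since $K$ contains lines in all the directions $a_{ij}$, it follows that $\langle a_{ij},Ea_{ij}\rangle\ge0$ for all $i\neq j$. On the other hand $\sum_{i<j}a_{ij}a_{ij}^t$ acts on $H$ as $(d+1)I$, and so
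\[
\sum_{i<j}\langle a_{ij},Ea_{ij}\rangle=(d+1)\tr E\le0 .
\]
Hence all these terms vanish. A quadratic form which vanishes on the basis $a_{10},\dots,a_{d0}$ and on the differences of its members is zero. So $E$ is skew-symmetric, and after subtracting a trivial flex we may suppose that $u$ is periodic, and in particular bounded.

It now follows that $\ep_u=0$ along every line contained in $P_m$. This includes all the rims. By Lemma \ref{l:wheel} the spokes of each point of $R_m$ have total extension zero, and since these extensions are nonnegative they all vanish. By Proposition \ref{p:braced}, $u$ is constant. Thus $J(\Gamma)$ holds and Lemma \ref{l:linear} applies.

There are $\binom{d+1}3$ cosets of $2A_d$ with three odd coordinates. In each of them $R_m$ has proportion at most $3/m$, and this gives the limit. For $d=3$ there are four such cosets, making up half of $L$. In each one the three odd coordinates range independently over the odd integers, so that the proportion left vacant is $(1-1/m)^3$.
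\end{proof}

Since $(7/8)^3=343/512>2/3$, we obtain the following.

\begin{cor}
The tunnelled crystals do not have the least density among strictly jammed packings of equal spheres in $\bR^3$, or even among the strictly jammed subpackings of the face-centred cubic packing. The packings $P_m$ with $m\ge8$ are less dense, and the jamming threshold is at most $\pi/\sqrt{72}$.
\end{cor}

\begin{rem}
The packing $P_m$ has $O(m^{d-1})$ braces in a cell of $2mA_d$, and the symbol function shows that this order is best possible. Suppose that $K\subseteq X\subseteq L$, that $X$ is strictly jammed for $2mA_d$, and that $X\setminus K$ has $n$ points in a cell. If $u$ is a periodic bar flex then $x\mapsto x+su(x)$ decreases no contact distance, and so for small $s$ its image is a packing. Hence $u$ must be constant. Each added point contributes $d$ unknowns and at most $d(d+1)$ equations, and Proposition \ref{p:symbol} gives $\binom{d+1}2m^{d-1}-d^2n\le d$.
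\end{rem}

\section{Saturated Packings and Density Fluctuations}

In this section $d=3$ and the spheres have diameter $1$. We use the classical fact that a close-packed layer offers two families of hollows to the next layer. When two such layers lie directly above one another, spheres from both families may be placed between them, and the number that fit depends on how the families are mixed.

\subsection{Plates, caps and cavities}
Let $T\subset\bR^2$ be the triangular lattice generated by unit vectors $f_1,f_2$ at an angle of $\pi/3$. Its triangles are of two kinds,
\[
U(v)=\{v,\,v+f_1,\,v+f_2\},\qquad D(v)=\{v+f_1,\,v+f_2,\,v+f_1+f_2\},\qquad v\in T .
\]
Each edge belongs to one triangle of each kind, and $D(v)$ shares its edges with $U(v)$, $U(v+f_1)$ and $U(v+f_2)$. The centres of two distinct triangles are at distance $1/\sqrt3$ if the triangles share an edge, and at distance at least $1$ otherwise.

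Put $h=\sqrt{2/3}$. The $k$th \emph{plate} is the set $T\times\{2kh\}$, for $k\in\bZ$. For a triangle $\tau$ with centre $c_\tau$, the \emph{cap} over $\tau$ at level $k$ is the point $(c_\tau,(2k+1)h)$. It is in contact with three points of each of the plates $k$ and $k+1$. The contact vectors are
\begin{equation}\label{e:prism}
(r_j,\pm h),\qquad r_j=v_j-c_\tau,\quad j=1,2,3,
\end{equation}
where $v_1,v_2,v_3$ are the vertices of $\tau$. The plates together with a set of caps form a packing precisely when no two of the caps at the same level lie over triangles with a common edge. The caps over all the triangles $U(v)$ give the hexagonal close packing.

We now introduce vacancies. Let
\[
Q=\{0,f_1,f_2\}+4T,\qquad \mathcal S=\{U(v):v\in T\setminus Q\}.
\]

\begin{definition}
The \emph{backbone} $Y$ consists of all the plates together with the caps, at every level, over the triangles of $\mathcal S$. It has the period lattice $\Gamma_0=4T\times2h\bZ$.

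For $\gamma=(v,2kh)\in\Gamma_0$ the \emph{cavity} at $\gamma$ is the set of four caps at level $k$ over
\[
U(v),\quad U(v+f_1),\quad U(v+f_2),\quad D(v).
\]
For $\omega\in\{0,1\}^{\Gamma_0}$ the packing $X_\omega$ is obtained from $Y$ by adding the first three of these caps when $\omega_\gamma=0$, and the fourth cap alone when $\omega_\gamma=1$.
\end{definition}

The three triangles that share an edge with $D(v)$, for $v\in4T$, are exactly the other three triangles of its cavity. So $X_\omega$ is indeed a packing. A cell of $\Gamma_0$ has volume $16\sqrt2$ and contains $16$ plate points, $13$ caps of $Y$ and one cavity.

\begin{lem}\label{l:comb}
(i) For $v\notin4T$ the triangle $D(v)$ shares an edge with a triangle of $\mathcal S$.

(ii) The planar framework formed by the unit edges between points of $T\setminus Q$ has only trivial bar flexes.

(iii) A function on $T$ which is constant on each triangle of $\mathcal S$ is constant.
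\end{lem}

\begin{proof}
Distinct translates of $\{0,f_1,f_2\}$ by $4T$ contain no adjacent points. So three mutually adjacent points lie in $Q$ only if they form one of these translates. This proves (i).

For (ii), write the points of $T$ as $pf_1+qf_2$. The points with $q\equiv2,3$ modulo $4$ form disjoint triangulated strips, each of which is infinitesimally rigid, and the same is true of the points with $p\equiv2,3$. Each strip of the first family shares four points with each strip of the second, so their union is infinitesimally rigid. The remaining points $v$ of $T\setminus Q$ have $p\equiv q\equiv1$. Each is attached to the union by the non-parallel edges to $v+f_1$ and $v+f_2$.

For (iii), the graph in (ii) is connected, and $U(v)$ meets $U(v')$ when $v$ and $v'$ are adjacent. So the function is constant on the union of the triangles of $\mathcal S$.A point $v$ belongs to $U(v)$, $U(v-f_1)$ and $U(v-f_2)$. The set $\{v,v-f_1,v-f_2\}$ is not a translate of $\{0,f_1,f_2\}$, so one of these triangles is in $\mathcal S$.
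\end{proof}

\begin{prop}\label{p:sat}
Every packing $X_\omega$ is saturated.
\end{prop}

\begin{proof}
Any point of $\bR^3$ is within vertical distance $h$ of a plate and within horizontal distance $1/\sqrt3$ of $T$. Since $h^2+\frac13=1$, its distance from the plates is at most $1$, with equality only if it is a cap. So only caps could be added. A cap over $D(v)$ with $v\notin4T$ is excluded by Lemma \ref{l:comb}(i). Every other cap belongs to $Y$ or to a cavity, and each of the two fillings of a cavity excludes the caps of the other.
\end{proof}

\subsection{The backbone is jammed}
We verify the two hypotheses of Lemma \ref{l:average}. We shall use the elementary fact that the bar flexes of the planar framework $T$ are trivial.

Let $u$ be a velocity field on $Y$ and consider the plates $0$ and $1$. Write $(t_k(v),w_k(v))$ for the horizontal and vertical parts of the velocity of the point of plate $k$ over $v$. Write $(\xi_\tau,\zeta_\tau)$ for the velocity of the cap over $\tau\in\mathcal S$ at level $0$. The contacts \eqref{e:prism} have zero extension exactly when, for $j=1,2,3$,
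\begin{align}
\langle r_j,\,t_0(v_j)-\xi_\tau\rangle-h\big(w_0(v_j)-\zeta_\tau\big)&=0,\label{e:lower}\\
\langle r_j,\,t_1(v_j)-\xi_\tau\rangle+h\big(w_1(v_j)-\zeta_\tau\big)&=0.\label{e:upper}
\end{align}

\begin{prop}\label{p:rigid}
Every bar flex of $Y$ is trivial.
\end{prop}

\begin{proof}
Let $u$ be a bar flex. Then $t_0$ is a bar flex of $T$, and after subtracting a trivial flex we may suppose that $t_0=0$. Equation \eqref{e:lower} then gives $\xi_\tau=-h\nabla_\tau w_0$, where $\nabla_\tau w_0$ is the gradient of the affine function agreeing with $w_0$ on $\tau$.

The contacts between the caps at level $0$ form a translate of the framework in Lemma \ref{l:comb}(ii), and $\xi$ is a bar flex of it. Hence
\[
\nabla_\tau w_0=g+\alpha\, c_\tau^{\perp}\qquad(\tau\in\mathcal S)
\]
for some $g\in\bR^2$ and $\alpha\in\bR$, where $\perp$ denotes anticlockwise rotation through a right angle.

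Consider the triangle $D(2f_1+2f_2)$, whose three neighbours all belong to $\mathcal S$. Let $c$ be its centre and let $s_1,s_2,s_3$ be its edge vectors, taken anticlockwise. The neighbour across the edge $s_n$ has centre $c_n$ with $(c_n-c)^\perp=s_n/\sqrt3$. The increments of $w_0$ around the triangle have sum zero, and so
\[
0=\sum_n\langle g+\alpha c_n^\perp,s_n\rangle=\sqrt3\,\alpha .
\]
Thus $w_0(v)-\langle g,v\rangle$ is constant on each triangle of $\mathcal S$, and so is constant by Lemma \ref{l:comb}(iii). This shows that $u$ agrees with a trivial flex on plate $0$. The same is true for each plate, by periodicity of $Y$.

A cap is joined to each adjacent plate by three bars with independent directions, and so it moves with that plate. The trivial flexes belonging to two consecutive plates therefore agree at all the caps between them. These caps are not collinear, so the two flexes are equal, and $u$ is trivial.
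\end{proof}

\begin{prop}\label{p:J}
The backbone has property $J(\Gamma_0)$.
\end{prop}

\begin{proof}
Define $\sigma$ on the contacts of $Y$ as follows.
\begin{itemize}
\item[(a)] A contact between a cap and a plate has $\sigma=1$.
\item[(b)] A contact within a plate has $\sigma=\frac{13}6-\frac23$ if it lies over an edge of a triangle of $\mathcal S$, and $\sigma=\frac{13}6$ otherwise.
\item[(c)] A contact between two caps has $\sigma=0$.
\end{itemize}
This is an equilibrium stress. Indeed the vectors \eqref{e:prism} have sum zero, so the caps are in equilibrium, and the constant $\frac{13}6$ contributes nothing at a plate point. At the vertex $v_j$ of $\tau\in\mathcal S$ the caps above and below contribute $(2r_j,0)$. This is cancelled by the terms $-\frac23$ on the two edges of $\tau$ at $v_j$, since $\sum_{n\ne j}(v_j-v_n)=3r_j$.

To compute the stress tensor, note that the three unit edges of a triangle contribute $\frac32I_2$ for unit stress, and that the six vectors \eqref{e:prism} contribute $I_2\oplus4$. In a cell of $\Gamma_0$ the total is
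\[
\Big(16\cdot\tfrac{13}6\cdot\tfrac32-13\cdot\tfrac23\cdot\tfrac32+13\Big)I_2\ \oplus\ 13\cdot4\;=\;52\,I_3 .
\]

Now let $u$ be a strut flex which is $\Gamma_0$-periodic with strain $E$, where $\tr E\le0$. By Lemma \ref{l:stress} the contacts of types (a) and (b) have zero extension. Summing along the rows of a plate shows that $\langle a,Ea\rangle=0$ for $a=f_1,f_2,f_1-f_2$, and so for all horizontal $a$. Thus $E$ agrees with a skew-symmetric map on horizontal vectors, and after subtracting a trivial flex we may suppose that it vanishes on them.

The functions $t_k$ and $w_k$ are then bounded on $T$. Each $t_k$ is a bounded bar flex of $T$ and so is constant. Also $w_1-w_0$ is constant, by periodicity in the vertical direction. Subtracting \eqref{e:lower} from \eqref{e:upper} shows that the function
\[
v\mapsto\langle v,\,t_1-t_0\rangle+h\big(w_0(v)+w_1(v)\big)
\]
is constant on each triangle of $\mathcal S$, and hence on $T$. By boundedness $t_1=t_0$, and so $w_0$ and $w_1$ are constant. Summing \eqref{e:lower} and \eqref{e:upper} over $j$ now gives $w_0=\zeta_\tau=w_1$, and \eqref{e:lower} gives $\xi_\tau=t_0$. Thus $u$ is constant on the plates $0$ and $1$ and on the caps between them, and by periodicity it is constant on $Y$.
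\end{proof}

\subsection{Jamming of the filled packings}
For a packing that is not periodic, strict jamming may be understood in several ways. One may approximate by periodic packings, or confine the packing in a large container whose walls deform linearly, or consider flexes that are statistically homogeneous. The next theorem covers each of these.

\begin{thm}\label{t:jam}
The packings $X_\omega$ are saturated and have the following properties.

(i) If $\omega$ is invariant under a sublattice of finite index in $\Gamma_0$, then $X_\omega$ is consistently strictly jammed.

(ii) For every $\omega$, a strut flex of $X_\omega$ which agrees with a linear map of nonpositive trace outside a finite set is trivial.

(iii) Let $\omega$ be random and let $u$ be a random strut flex of $X_\omega$ whose restriction to $Y$ is homogeneous, with a mean strain of nonpositive trace. Then $u$ is almost surely trivial.
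\end{thm}

\begin{proof}
Saturation is Proposition \ref{p:sat}. Observe next that a strut flex of $X_\omega$ which is trivial on $Y$ is trivial. For we may suppose that it vanishes on $Y$. The velocity of an added cap then has nonpositive inner product with each of the six vectors \eqref{e:prism}. These vectors span $\bR^3$ and have sum zero, so the velocity is zero.

It is therefore enough to consider restrictions to $Y$. By Propositions \ref{p:rigid} and \ref{p:J}, Lemma \ref{l:average} applies to $Y$. Part (i) of that lemma gives (iii). In case (i), any period lattice $\Gamma$ of $X_\omega$ meets $\Gamma_0$ in a sublattice of finite index. Since $Y$ has property $J(\Gamma\cap\Gamma_0)$, the packing $X_\omega$ has property $J(\Gamma)$, and Lemma \ref{l:linear} applies.

For (ii), write $u(x)=Ex+v(x)$ on $Y$, with $v$ finitely supported. Every contact vector $a$ of $Y$ occurs away from the support of $v$, and so $\langle a,Ea\rangle\ge0$. Let $v_N$ be the sum of the translates of $v$ by $N\Gamma_0$. For large $N$ no contact meets the supports of two different translates, and so $Ex+v_N(x)$ is a strut flex of $Y$. It is trivial by $J(N\Gamma_0)$. Hence $E$ is skew-symmetric and $v_N$ is constant. For large $N$ the function $v_N$ vanishes somewhere, and so $v=0$.
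\end{proof}

\subsection{Number variance}
For a stationary point process in $\bR^3$ let $n_R$ be the number of points in a fixed ball of radius $R$. The process is \emph{hyperuniform} if $\Var n_R/R^3\to0$ as $R\to\infty$.

Fix $0<p<1$ and let the $\omega_\gamma$ be independent, each equal to $1$ with probability $p$. Let $\theta$ be independent of $\omega$ and uniformly distributed in a cell of $\Gamma_0$. Then $Z_p=X_\omega+\theta$ is a stationary ergodic point process. Its realisations are saturated packings of equal spheres which are strictly jammed in the senses of Theorem \ref{t:jam}.

\begin{thm}\label{t:var}
The process $Z_p$ satisfies
\[
\liminf_{R\to\infty}\frac{\Var n_R}{\bE\,n_R}\ \ge\ \frac{2p(1-p)}{16-p}\,.
\]
In particular it is not hyperuniform, and the hyperuniformity conjecture for saturated strictly jammed packings is false in three dimensions.
\end{thm}

\begin{proof}
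Let $M_R=\frac43\pi R^3/(16\sqrt2)$. A cell contains $29$ points of $Y$ and, on average, $3-2p$ further points. So $\bE\,n_R=(32-2p)M_R$.

Given $\theta$, the count $n_R$ is a constant plus a sum of independent contributions from the cavities. A cavity that lies inside the ball contributes $1$ or $3$, with variance $4p(1-p)$. There are $M_R-O(R^2)$ such cavities, uniformly in $\theta$. Hence
\[
\Var n_R\ \ge\ \bE\,\Var(n_R\mid\theta)\ \ge\ 4p(1-p)\big(M_R-O(R^2)\big),
\]
and the result follows.
\end{proof}

For $p=\frac12$ the bound is $1/31$. The conclusion does not depend on any convention for infinite packings. Suppose that the $\omega_\gamma$ are chosen independently for $\gamma\in\Gamma_0/N\Gamma_0$. Then every realisation is a saturated, consistently strictly jammed periodic packing. Moreover $n_R$ has the same distribution as for $Z_p$, as soon as the shortest nonzero vector of $N\Gamma_0$ is longer than $2R+2$. Note also that the density of $Z_p$ is $(1-p/16)\,\pi/\sqrt{18}$, so that there are counterexamples arbitrarily near to close packing.

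\subsection{Further problems}
The main question left open is whether strictly jammed packings of equal spheres in $\bR^2$ or $\bR^3$ can have arbitrarily small density. A more restricted question is whether a strictly jammed subpacking of the face-centred cubic packing can use fewer than half of the sites. Theorem \ref{t:density} shows that any proportion greater than one half is enough. Finally, the counterexample of this section is three-dimensional, and we have not considered the hyperuniformity conjecture for equal discs.

\begin{thebibliography}{99}

\bibitem{azht} S. Atkinson, G. Zhang, A. B. Hopkins and S. Torquato, Critical slowing down and hyperuniformity on approach to jamming, \emph{Phys. Rev. E} 94 (2016), 012902.

\bibitem{bor} K. B\"or\"oczky, \"Uber stabile Kreis- und Kugelsysteme, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 7 (1964), 79--82.

\bibitem{css} R. Connelly, J. D. Shen and A. D. Smith, Ball packings with periodic constraints, \emph{Discrete Comput. Geom.} 52 (2014), 754--779.

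\bibitem{dc} R. C. Dennis and E. I. Corwin, Dionysian hard sphere packings are mechanically stable at vanishingly low densities, \emph{Phys. Rev. Lett.} 128 (2022), 018002.

\bibitem{dst} A. Donev, F. H. Stillinger and S. Torquato, Unexpected density fluctuations in jammed disordered sphere packings, \emph{Phys. Rev. Lett.} 95 (2005), 090604.

\bibitem{dtsc} A. Donev, S. Torquato, F. H. Stillinger and R. Connelly, Jamming in hard sphere and disk packings, \emph{J. Appl. Phys.} 95 (2004), 989--999.

\bibitem{ib} A. Ikeda and L. Berthier, Thermal fluctuations, mechanical response, and hyperuniformity in jammed solids, \emph{Phys. Rev. E} 92 (2015), 012309.

\bibitem{kah} M. Kahle, Sparse locally-jammed disk packings, \emph{Ann. Comb.} 16 (2012), 773--780.

\bibitem{lub} T. C. Lubensky, C. L. Kane, X. Mao, A. Souslov and K. Sun, Phonons and elasticity in critically coordinated lattices, \emph{Rep. Prog. Phys.} 78 (2015), 073901.

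\bibitem{op} J. C. Owen and S. C. Power, Infinite bar-joint frameworks, crystals and operator theory, \emph{New York J. Math.} 17 (2011), 445--490; arXiv:1009.3954.

\bibitem{rw} B. Roth and W. Whiteley, Tensegrity frameworks, \emph{Trans. Amer. Math. Soc.} 265 (1981), 419--446.

\bibitem{tor} S. Torquato, Hyperuniform states of matter, \emph{Phys. Rep.} 745 (2018), 1--95.

\bibitem{ts01} S. Torquato and F. H. Stillinger, Multiplicity of generation, selection, and classification procedures for jammed hard-particle packings, \emph{J. Phys. Chem. B} 105 (2001), 11849--11853.

\bibitem{ts03} S. Torquato and F. H. Stillinger, Local density fluctuations, hyperuniformity, and order metrics, \emph{Phys. Rev. E} 68 (2003), 041113.

\bibitem{ts07} S. Torquato and F. H. Stillinger, Toward the jamming threshold of sphere packings: tunneled crystals, \emph{J. Appl. Phys.} 102 (2007), 093511.

\bibitem{ts10} S. Torquato and F. H. Stillinger, Jammed hard-particle packings: from Kepler to Bernal and beyond, \emph{Rev. Mod. Phys.} 82 (2010), 2633--2672.

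\bibitem{weg} F. Wegner, Rigid-unit modes in tetrahedral crystals, \emph{J. Phys.: Condens. Matter} 19 (2007), 406218.

\bibitem{zt} C. E. Zachary and S. Torquato, High-dimensional generalizations of the kagom\'e and diamond crystals and the decorrelation principle for periodic sphere packings, \emph{J. Stat. Mech.} (2011), P10017.

\end{thebibliography}

\end{document}
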